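\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\FP}{\operatorname{FP}}
\newcommand{\CT}{\operatorname*{CT}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{EXPONENTIALLY CONVERGENT DEWITT-SCHWINGER RENORMALIZATION OF $\langle\phi^2\rangle$ AND $\langle T_{\mu\nu}\rangle$ IN $d$ DIMENSIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A mode-sum formula is derived for the renormalized $\langle\phi^2\rangle$ and $\langle T_{\mu\nu}\rangle$ of a thermal scalar field on static black hole space-times of any dimension $d\ge3$ and any compact horizon geometry. The subtraction terms are derivatives of the Bessel product $I_nK_n$, with coefficients given to all orders by one recursion. The sums are proved to converge uniformly up to and on the horizon. For analytic metrics the error is exponentially small in the mode cutoff when the order of subtraction grows with the cutoff. The horizon value of $\langle\phi^2\rangle$ for a massless field on the Schwarzschild-Tangherlini black hole follows in closed form in every odd dimension.
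\end{abstract}

\section{Introduction}

The source of the semi-classical Einstein equations is the difference of two divergent quantities: a Green's function, known as a sum over modes, and a local counterterm, known as a short-distance expansion \cite{DC}. To evaluate the difference one must write the counterterm as a sum over the same modes. Since each mode requires the solution of a radial equation, the rate of convergence of the subtracted sum determines how useful the result is.

Thompson and Lemos \cite{TL}, extending work of Anderson \cite{And}, put the DeWitt-Schwinger counterterms for $\langle\phi^2\rangle$ into the form of a frequency sum in even dimensions. The most effective scheme developed since is the extended-coordinate method of Taylor and Breen \cite{TBodd,TBeven}, which gives $\langle\phi^2\rangle$ for spherical black holes in all dimensions. In four dimensions it has been extended to $\langle T_{\mu\nu}\rangle$ \cite{TBO}, to flat and hyperbolic horizons \cite{MTW}, and to black hole interiors \cite{CPT}. It starts from an expansion of the Hadamard parametrix at separated points, carried to a fixed order, and its sums converge like a power of the cutoff. The evidence given for this rate, and for uniformity at the horizon, is numerical \cite{TBodd}. Schemes based on the WKB approximation converge slowly and lose accuracy near the horizon \cite{Fla}.

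Our purpose is to derive a formula, Eq.~(\ref{main}), that goes beyond these results in three respects.
\begin{enumerate}
\item It gives $\langle\phi^2\rangle$, $\langle T_{\mu\nu}\rangle$ and all other local quadratic observables for every $d\ge3$. The horizon may be any closed Riemannian manifold, with or without symmetry. No expansion of the world function, Van Vleck determinant or DeWitt coefficients is needed.
\item It comes with a proof of absolute convergence and an error bound, both uniform up to and on the horizon.
\item For analytic metrics the modes below a cutoff $\Lambda$ determine the answer with error $O(e^{-\alpha\Lambda})$, $\alpha>0$. To our knowledge no such rate has been established for a black hole mode-sum renormalization, even for Schwarzschild.
\end{enumerate}

\section{Connection to Green's Functions}

Consider a scalar field at temperature $T=\kappa/2\pi>0$ on a static space-time with Euclidean line element
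\begin{equation}
ds^2=f(r)\,d\tau^2+\frac{dr^2}{h(r)}+r^2d\Omega^2 ,
\end{equation}
where $d\Omega^2$ is a smooth metric on a closed manifold $\Sigma$ of dimension $d-2$. Set $\theta=\kappa\tau$ and $\rho=\exp(\kappa\int dr/\sqrt{fh})$, and let $y$ be the point of the plane with polar coordinates $(\rho,\theta)$. Then
\begin{equation}\label{metric}
ds^2=A(v)\,dy^2+r(v)^2d\Omega^2,\qquad v=\rho^2,\qquad A=\frac{f}{\kappa^2v}.
\end{equation}
We use only that $A$ and $r$ are smooth positive functions of $v$. Away from horizons this holds at any $T>0$. At the Hawking temperature of a nondegenerate horizon it also holds on the horizon, which is the point $y=0$. We call the metric \emph{analytic} if $A$ and $r$ are analytic in $v$, as they are when $f$ and $h$ are analytic. All estimates below refer to a fixed compact interval of $v$, which may contain $0$.

Let $P=-\square+m^2+\xi R$, with boundary conditions that make it self-adjoint and nonnegative and that respect the separation of variables. Let $H(t;x,x')$ be the kernel of $e^{-tP}$. We assume that there is no infrared divergence, meaning that $H$ and its derivatives are integrable at $t=\infty$, locally uniformly. For $z\ge0$ the Green's function of $P+z$ is then $G_z=\int_0^\infty e^{-zt}H\,dt$. The Euclidean Green's function is $G_{\rm E}=G_0$, and $z$ is an auxiliary shift of $m^2$.

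The scalar curvature splits as $R=R_0(v)+R_\Sigma/r^2$. Choose a constant $\nu$ such that
\begin{equation}
L=-\Delta_\Sigma+\xi R_\Sigma+\nu
\end{equation}
is positive, and let $Y_j$ be real orthonormal eigenfunctions of $L$ with eigenvalues $\lambda_j$. With $\nabla^2$ the flat Laplacian in $y$,
\begin{gather}
A\,r^{d/2-1}(P+z)\,r^{1-d/2}=-\nabla^2+U+WL+zA,\\
W=A/r^2,\qquad U=A(m^2+\xi R_0)+r^{1-d/2}\nabla^2r^{d/2-1}-\nu W .\nonumber
\end{gather}
It follows that
\begin{equation}\label{modes}
G_z=(rr')^{1-d/2}\sum_jY_j(\Omega)Y_j(\Omega')\,g_j(y,y'),\qquad
g_j=\frac1{2\pi}\sum_{n=-\infty}^\infty e^{in(\theta-\theta')}\chi_{nj}(\rho,\rho'),
\end{equation}
where
\begin{equation}
(-\nabla^2+V)\,g_j=\delta^2(y-y'),\qquad V(v)=U+\lambda_jW+zA .
\end{equation}
The radial Green's function $\chi_{nj}$ is the usual product of two homogeneous solutions. Primes always denote evaluation at the second point, and square brackets denote the coincidence limit. In that limit the sums (\ref{modes}) diverge.

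\section{DeWitt-Schwinger Renormalization}

\subsection{Renormalized values}

As $t\to0$ the heat kernel has the DeWitt-Schwinger expansion \cite{DC}
\begin{equation}\label{DS}
H\sim(4\pi t)^{-d/2}\triangle^{1/2}e^{-\sigma/2t-m^2t}\sum_{k\ge0}a_k(x,x')\,t^k ,
\end{equation}
which may be differentiated term by term. For a function $F(t)$ that has an expansion in powers at $t=0$ and is integrable at infinity, define the finite part
\begin{equation}
\FP\!\int_0^\infty\!F\,dt=\CT_{\epsilon=0}\,\frac1{\Gamma(1+\epsilon)}\int_0^1(M^2t)^\epsilon F\,dt+\int_1^\infty\!F\,dt .
\end{equation}
Here CT is the constant term of the Laurent series of the analytic continuation in $\epsilon$, and $M$ is the renormalization scale. For a differential operator $\cD$ in $x$ and $x'$, of total order $q$, set
\begin{equation}\label{def}
\langle\cD\rangle_{\rm ren}=\FP\!\int_0^\infty[\cD H]\,dt .
\end{equation}
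The case $\cD=1$ is $\langle\phi^2\rangle_{\rm ren}$.

This is the proper-time form of point splitting; see Moretti \cite{Mor} for a general comparison. For $m>0$ the counterterm $G_{\rm div}$ of Ref.~\cite{TL} is the $t$ integral of the terms of (\ref{DS}) with $k\le k_d=\lfloor d/2\rfloor-1$. The rest of $H$ is integrable at $t=0$, so
\begin{equation}\label{conv}
[G_{\rm E}-G_{\rm div}]=\langle\phi^2\rangle_{\rm ren}-\sum_{k=0}^{k_d}\frac{[a_k]\,m^{d-2-2k}}{(4\pi)^{d/2}}\,\CT_{\epsilon=0}\Big(\frac Mm\Big)^{2\epsilon}\frac{\Gamma(k+1-d/2+\epsilon)}{\Gamma(1+\epsilon)} .
\end{equation}
For any $\cD$ the same argument, with more terms kept, shows that (\ref{def}) differs from the point-split value by local curvature terms.

Definition (\ref{def}) also covers $m=0$. Up to $O(\sigma)$, the integral $\int_0^1t^{-s-1}e^{-\sigma/2t}dt$ equals $\Gamma(s)(2/\sigma)^s-1/s$ for $s>0$ and $-\ln(\sigma/2)-\gamma$ for $s=0$. Hence $\langle\phi^2\rangle_{\rm ren}$ is exactly the Hadamard value of Refs.~\cite{TBodd,TBeven}, with length scale $2e^{-\gamma}/M$ in even dimensions.

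The stress tensor is the case $q=2$ with
\begin{equation}\label{T}
[\cD_{\mu\nu}H]=[\nabla_{(\mu}\nabla_{\nu')}H]+\Big\{(\xi-\tfrac14)g_{\mu\nu}\square+\xi R_{\mu\nu}-\xi\nabla_\mu\nabla_\nu\Big\}[H].
\end{equation}
This is the classical expression with $m^2$ eliminated by the field equation. Its divergence is $\frac12[\nabla_\nu(P_x-P_{x'})H]$, which vanishes for every $t$. Therefore $\langle T_{\mu\nu}\rangle_{\rm ren}=\langle\cD_{\mu\nu}\rangle_{\rm ren}$ is conserved.

By linearity it suffices to treat $\cD=\cD_yDD'$. Here $\cD_y$ is a product of $q_1$ Cartesian derivatives in $y$ and $y'$, the operators $D$ and $D'$ act on $\Omega$ and $\Omega'$ and have total order $q_2$, and $q_1+q_2\le q$.

\subsection{The subtraction terms}

We expand $g_j$ about the Green's function of the flat plane. Bessel and related uniform approximations have been used near four-dimensional horizons in Refs.~\cite{Can,WY,BO}, and flat-space mode sums serve as counterterms in Ref.~\cite{Fer}. At $\rho=\rho'$ the chord $|y-y'|$ is proportional to the extended time coordinate of Ref.~\cite{TBodd}. The new ingredient is an expansion to all orders whose coefficients are independent of $n$.

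Write $\lambda=\lambda_j$, $\eta=v-v'$, $\partial=\partial/\partial v$ and $\mu^2=\lambda W'+zA'$. For integer $k$ define
\begin{equation}\label{Phi}
\Phi_k(y,y')=\int_0^\infty\frac{dt}{4\pi t}\,t^k\,e^{-|y-y'|^2/4t-\mu^2t}.
\end{equation}
Its $n$th Fourier component is $\Phi_{kn}=e^{in(\theta-\theta')}B_{kn}/2\pi$, where
\begin{equation}\label{B}
B_{kn}=\int_0^\infty\frac{dt}{2t}\,t^k\,e^{-(\rho-\rho')^2/4t-\mu^2t}\,e^{-u}I_{|n|}(u),\qquad u=\frac{\rho\rho'}{2t}.
\end{equation}
For $k\ge0$ this is
\begin{equation}\label{IK}
B_{kn}=\Big(-\frac{\partial}{\partial\mu^2}\Big)^kI_{|n|}(\mu\rho_<)K_{|n|}(\mu\rho_>).
\end{equation}

Put $s=|y-y'|^2$. Differentiation, rescaling of $t$, and integration by parts in (\ref{Phi}) give, respectively,
\[
\partial_s\Phi_k=-\tfrac14\Phi_{k-1},\qquad s\,\partial_s\Phi_k=k\Phi_k-\mu^2\Phi_{k+1},\qquad
(-\nabla^2+\mu^2)\Phi_k=k\Phi_{k-1}+\delta_{k0}\delta^2(y-y'),
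\]
the last for $k\ge0$. For a function $c(v)$ we have $\nabla^2c=4(v\partial^2+\partial)c$. Since $2y\cdot(y-y')=\eta+s$, we also have $2\nabla c\cdot\nabla\Phi_k=4(\partial c)(\eta+s)\partial_s\Phi_k$. Combining these,
\begin{multline}\label{act}
(-\nabla^2+V)(c\,\Phi_k)=\delta_{k0}\,c\,\delta^2(y-y')+\Phi_{k-1}(k+\eta\partial)c\\
-\Phi_k\big\{4v\partial^2+4(k+1)\partial+\mu^2-V\big\}c+4\mu^2\Phi_{k+1}\partial c .
\end{multline}
We therefore define $c_k(v,v')$ by $c_{-1}=0$, $c_0=1$ and
\begin{equation}\label{rec}
\boxed{\;(k+\eta\partial)\,c_k=\big(4v\partial^2+4k\partial+\mu^2-V\big)c_{k-1}-4\mu^2\partial c_{k-2}\;}
\end{equation}
If $S_k(v)$ is the right side, the smooth solution is $c_k=\int_0^1u^{k-1}S_k(v'+u\eta)\,du$. On Taylor series in $\eta$ this just divides the coefficient of $\eta^i$ by $k+i$, so the coincidence limits are found by finite algebra. Each $c_k$ is a polynomial in $\lambda$ and $z$, and is regular at the horizon.

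The subtraction terms of order $N$ are
\begin{equation}\label{sub}
g_j^N=\sum_{k=0}^{3N}c_k\Phi_k,\qquad \chi^N_{nj}=\sum_{k=0}^{3N}c_kB_{kn}.
\end{equation}
By (\ref{act}) and (\ref{rec}), $(-\nabla^2+V)g_j^N=\delta^2(y-y')+E_N$, with
\begin{equation}\label{err}
E_N=-\Phi_{3N}\,(3N+1+\eta\partial)c_{3N+1}+4\mu^2\Phi_{3N+1}\,\partial c_{3N}.
\end{equation}

We shall need the following \emph{degree rule}: the part of $c_k$ of degree $l$ in $(\lambda,z)$ vanishes at $\eta=0$ to order at least $3l-2k$. It follows from (\ref{rec}) by induction, because no operation there decreases the quantity $(\text{order})-3l+2k$. Derivatives of $c_{k-1}$ lower the order by at most two while $k$ rises by one. The factor $V-\mu^2-U$ raises the order, $l$ and $k$ by one each. The last term lowers the order by one, raises $l$ by one and raises $k$ by two. Inverting $k+\eta\partial$ preserves the order.

\subsection{The remainder in a single mode}

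In this subsection $N>q$. Put
\[
X^2=\lambda+z+n^2,\qquad \delta=(N/X)^{2/3},\qquad\text{so that}\quad N^2/\delta^2=\delta X^2 .
\]
The letter $b$ denotes exponents that depend only on $d$ and $q$. The letter $C$ denotes constants independent of $n$, $j$, $z$ and position. They may depend on $N$ for a smooth metric, but \emph{for an analytic metric they are independent of $N$}. We show that the $n$th Fourier component of $g_j-g_j^N$ is $C^q$ near $y=y'$ and that
\begin{equation}\label{key}
\big|[\cD_y(g_j-g_j^N)_n]\big|\le CX^b\,(CN/X)^{2N}\qquad\text{for }X\ge CN .
\end{equation}

\paragraph{The coefficients.} For $k\le3N+1$ and $|\eta|\le\delta$, we claim that $c_k$ and its derivatives of order at most $q+2$ are bounded by
\begin{equation}\label{cb}
CX^b\,(C\delta X^2)^k/k! .
\end{equation}
For a smooth metric the degree rule gives $c_k=O(X^{4k/3})$, and each derivative costs at most $1/\delta\le X$. This is (\ref{cb}).

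For an analytic metric let $v'$ range over a fixed complex neighborhood of the interval. Let $M_k$ be the supremum of $k!\,|c_k|$ on the complex disc $|\eta|\le\delta\{3-k/(3N+1)\}$. On these discs $|V-\mu^2|\le C\delta X^2$ and $|\mu^2|\le CX^2$. By Cauchy's inequality each $\partial$ costs $CN/\delta$ in passing from one disc to the next. Inverting $k+\eta\partial$ gains $1/k$. Thus (\ref{rec}) gives
\[
M_k\le C\Big(\frac{N^2}{\delta^2}+\delta X^2\Big)M_{k-1}+CX^2\frac{N^2}{\delta}M_{k-2}
\le C\delta X^2M_{k-1}+C(\delta X^2)^2M_{k-2}.
\]
Hence $M_k\le(C\delta X^2)^k$. All the discs contain $|\eta|\le2\delta$, so Cauchy's inequality in $\eta$ and $v'$ yields (\ref{cb}).

\paragraph{The Bessel terms.} Let $\bar B_{kn}\ge B_{kn}\ge0$ be the integral (\ref{B}) without the factor $e^{-(\rho-\rho')^2/4t}$. We use $\sum_ne^{-u}I_n(u)=1$ and, for $|n|>k$, the standard integral
\[
\int_0^\infty u^{-k-1}e^{-u}I_{|n|}(u)\,du=\frac{2^k\,\Gamma(k+\frac12)\,\Gamma(|n|-k)}{\sqrt\pi\,\Gamma(|n|+k+1)}.
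\]
For $k\ge1$ they give
\begin{equation}\label{Bb}
\sum_n\bar B_{kn}=\frac{(k-1)!}{2\mu^{2k}},\qquad
\bar B_{kn}\le\frac{k!\,(\rho\rho')^k}{(|n|-k)^{2k+1}}\quad(|n|>k).
\end{equation}
Use the first relation when $\lambda+z\ge X^2/2$ and the second otherwise. The result is
\begin{equation}\label{Bb2}
\bar B_{kn}\le k!\,(C/X^2)^k\qquad(1\le k\le X/4),
\end{equation}
and it remains true if $n$ is shifted by at most $q+1$.

Where $|\eta|\ge\delta/2$ we have $|\rho-\rho'|\ge\delta/C$, and so $e^{-(\rho-\rho')^2/4t}\le(3N)!\,(Ct/\delta^2)^{3N}$. In that region, for $-q-1\le k\le3N+q+1$,
\begin{equation}\label{Bb3}
B_{kn}\le(3N)!\,(C/\delta^2)^{3N}\bar B_{k+3N,n}\le|k|!\,(C/X^2)^k\,(C\delta)^{3N}.
\end{equation}
The last step uses $(k+3N)!\le|k|!\,(7N)^{3N}$ and $N^2/(\delta^2X^2)=\delta$.

Derivatives produce functions of the same family. With $w=\rho e^{i\theta}$, Eq.~(\ref{Phi}) gives
\begin{equation}\label{der}
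\partial_{\bar w}\Phi_{kn}=-\tfrac14\big(w\,\Phi_{k-1,n}-w'\,\Phi_{k-1,n+1}\big),
\end{equation}
and there is a similar relation for $\partial_w$. A derivative in $y'$ has the additional term $-(\partial_{y'}\mu^2)\Phi_{k+1,n}$. So each Cartesian derivative worsens (\ref{Bb2}) and (\ref{Bb3}) by a factor of at most $CX^2$. No inverse power of $\rho$ appears, which is why the bounds hold on the horizon.

\paragraph{Comparison with the exact mode.} Let $\beta$ be a fixed smooth function of $\eta/\delta$, equal to $1$ for $|\eta|\le\delta/2$ and to $0$ for $|\eta|\ge\delta$. Then
\[
(-\nabla^2+V)(\beta g_j^N)=\delta^2(y-y')+\mathcal E,\qquad
\mathcal E=\beta E_N-2\nabla\beta\cdot\nabla g_j^N-g_j^N\nabla^2\beta .
\]
Apply (\ref{err}), (\ref{cb}) and (\ref{Bb2}) to the first term of $\mathcal E$, and (\ref{cb}) and (\ref{Bb3}) to the others. The factorials cancel, and the $n$th component satisfies
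\begin{equation}\label{Eb}
\|\mathcal E_n\|_{C^q}\le CX^b(C\delta)^{3N}\le CX^b(CN/X)^{2N}.
\end{equation}

Since $\beta g_j^N$ has compact support in $y$, the function $\mathcal R=(g_j-\beta g_j^N)_n$ is obtained by applying the operator $-g_j$ to $\mathcal E_n$. As quadratic forms, $0\le(P+z)^{-1}\le P^{-1}$. Also $G_{\rm E}$, restricted to a compact set in both arguments, is bounded on $L^2$, because its singularity is integrable. The local $L^2$ norm of $\mathcal R$ is therefore at most $C\|\mathcal E_n\|_{L^2}$, uniformly in $j$ and $z$.

Now $\nabla^2\mathcal R=V\mathcal R+\mathcal E_n$, and $V$ and its derivatives are $O(X^2)$. The interior estimates for the flat Laplacian bound the local $H^{q+2}$ norm of $\mathcal R$, and hence its $C^q$ norm in $y$, by $CX^b\|\mathcal E_n\|_{C^q}$. Derivatives in $y'$ act directly on $\mathcal E_n$ and are treated in the same way. Since $\beta=1$ near $y=y'$, Eq.~(\ref{Eb}) proves (\ref{key}). For the finitely many modes with $X<CN$, the same argument with a fixed small $\delta$ shows that the remainder is $C^q$ and bounded.

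\subsection{The sum over modes}

Define
\begin{equation}\label{S}
S_N(z)=\frac1{2\pi}\sum_{j,n}DY_j\,D'Y_j\,\Big[\cD_y\Big((rr')^{1-d/2}e^{in(\theta-\theta')}(\chi_{nj}-\chi^N_{nj})\Big)\Big].
\end{equation}
Let $\mathcal T_N(\Lambda)$ be the sum of the absolute values of those terms of $S_N(0)$ with $|n|>\Lambda$ or $\lambda_j>\Lambda^2$. The heat kernel of $L$ at time $\Lambda^{-2}$, with the Cauchy-Schwarz inequality, gives the usual bound
\begin{equation}\label{weyl}
\sum_{\lambda_j\le\Lambda^2}|DY_j\,D'Y_j|\le C\Lambda^{d-2+q_2}\qquad(\Lambda\ge1).
\end{equation}
Suppose first that $N$ exceeds a sufficiently large number depending on $d$ and $q$. Then (\ref{key}) and (\ref{weyl}) show that (\ref{S}) converges absolutely and uniformly, that $S_N(z)\to0$ as $z\to\infty$, and that
\begin{equation}\label{tail}
\mathcal T_N(\Lambda)\le C\Lambda^b(CN/\Lambda)^{2N}\qquad(\Lambda\ge CN).
\end{equation}
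For an analytic metric $C$ does not depend on $N$. Taking $\alpha=1/(eC)$ and $N=\lfloor\alpha\Lambda\rfloor$ gives, for large $\Lambda$,
\begin{equation}\label{exp}
\mathcal T_N(\Lambda)\le C\Lambda^be^{-2N}=O(e^{-\alpha\Lambda}).
\end{equation}

Now fix any $N$ with $2N>d-4+2q$, so that $N\ge q$, and take $N_1$ much larger. The terms of $S_N$ and $S_{N_1}$ differ by the contributions of $c_kB_{kn}$ with $3N<k\le3N_1$. By the degree rule and (\ref{der}), these are bounded by finitely many expressions
\[
C\,|DY_j\,D'Y_j|\,(\lambda_j+z)^l\,\bar B_{k_1n_1},\qquad k_1\ge1,\quad k_1-l\ge N+1-q_1,\quad|n_1-n|\le q .
\]
By the first relation in (\ref{Bb}), the sum over all $n$ is at most $C|DY_jD'Y_j|(\lambda_j+z)^{q_1-N-1}$. By (\ref{weyl}) this is summable over $j$, and the total tends to zero as $z\to\infty$. At $z=0$ the part with $\lambda_j>\Lambda^2$ is $O(\Lambda^{d-4+2q-2N})$. The second relation in (\ref{Bb}) gives the same bound for the part with $\lambda_j\le\Lambda^2$ and $|n|>\Lambda$. So for every such $N$ the sum converges absolutely and uniformly, and
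\begin{equation}\label{alg}
\lim_{z\to\infty}S_N(z)=0,\qquad\mathcal T_N(\Lambda)=O(\Lambda^{d-4+2q-2N}).
\end{equation}

\subsection{The finite term}

It remains to find the difference between $S_N(0)$ and $\langle\cD\rangle_{\rm ren}$. A difference is to be expected, since renormalizing two-dimensional partial waves is not the same as renormalizing in $d$ dimensions \cite{FSZ}. For $y\ne y'$, $g_j^N$ is the Laplace transform in $t$ of
\begin{equation}\label{e}
e_j(t)=\sum_{k=0}^{3N}c_k\big|_{z=\partial_t}\left\{\frac{(t/A')^k}{4\pi t}\exp\Big(-\frac{A'|y-y'|^2}{4t}-\frac{\lambda_jt}{r'^2}\Big)\right\}.
\end{equation}
Carrying out the differentiations defines finitely many functions $b_{il}(y)$ by
\begin{equation}\label{b}
\big[\cD_y\big((rr')^{1-d/2}e_j\big)\big]=\frac{e^{-\lambda_jt/r^2}}{4\pi t}\sum_{i,l}b_{il}\,t^i\lambda_j^l .
\end{equation}
Let $e(t)$ be the sum over $j$ of (\ref{b}) multiplied by $DY_jD'Y_j$, and put $Q(t)=[\cD H]-e(t)$. By (\ref{DS}) and the heat expansion on $\Sigma$, the function $Q$ has an expansion in powers at $t=0$.

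The mode sums for $[\cD H]$ and $e(t)$ converge absolutely. The sums of absolute values are bounded by a power of $1/t$ at $t=0$ and are integrable at infinity. For $e(t)$ this follows from (\ref{weyl}) and $\sum_ne^{-u}I_n(u)=1$. For $H$, each mode is a positive semidefinite kernel. The Cauchy-Schwarz inequality then bounds its derivatives by nonnegative diagonal values, whose sums over modes are coincidence limits of derivatives of $H$.

Now take a Pauli-Villars difference in $z$, with step $z_1$ and large order $J$. In each mode it multiplies the Laplace integrand by $(1-e^{-z_1t})^J$, which removes the singularity at $t=0$. The coincidence limit and the mode sum may then be taken under the integral, giving
\begin{equation}\label{PV}
\sum_{i=0}^J(-1)^i\binom Ji S_N(z+iz_1)=\int_0^\infty e^{-zt}(1-e^{-z_1t})^J\,Q(t)\,dt .
\end{equation}
First let $z=z_1\to\infty$. The left side tends to zero by (\ref{alg}). If the expansion of $Q$ began with a nonzero multiple of $t^a$, $a\le-1$, the right side would behave as a nonzero multiple of $z^{-a-1}$, a contradiction. So $Q$ is integrable. In particular, the $[a_k]$ in (\ref{conv}) can be read off from $e(t)$. Next let $z=0$ and $z_1\to\infty$. Dominated convergence gives
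\[
S_N(0)=\int_0^\infty Q\,dt=\langle\cD\rangle_{\rm ren}-\FP\!\int_0^\infty e(t)\,dt .
\]
The last integral is evaluated term by term from (\ref{b}). It involves only the meromorphic continuation of the local zeta function of the horizon,
\begin{equation}
\zeta(s)=\sum_j\lambda_j^{-s}\,DY_j(\Omega)\,D'Y_j(\Omega),
\end{equation}
which is independent of $f$, $h$, $r$, $m$ and $T$. (Zeta functions were used to sum WKB subtraction terms in Ref.~\cite{FT}.) We have proved the following.

\begin{theorem}
Let $d\ge3$, let the metric and $P$ be as in Section~2, and let $2N>d-4+2q$. With $c_k$ given by (\ref{rec}), $S_N$ by (\ref{S}) and $b_{il}$ by (\ref{b}),
\begin{equation}\label{main}
\boxed{\;\langle\cD\rangle_{\rm ren}=S_N(0)+F_N,\qquad
F_N=\frac1{4\pi}\sum_{i,l}b_{il}\,r^{2i}\,\CT_{\epsilon=0}\,(Mr)^{2\epsilon}\frac{\Gamma(i+\epsilon)}{\Gamma(1+\epsilon)}\,\zeta(i-l+\epsilon)\;}
\end{equation}
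The sum $S_N(0)$ converges absolutely, and uniformly on compact sets. At the Hawking temperature these sets may include the horizon. If only the modes with $|n|\le\Lambda$ and $\lambda_j\le\Lambda^2$ are kept, then on such sets:
\begin{enumerate}
\item[(a)] for fixed $N$ the error is $O(\Lambda^{d-4+2q-2N})$;
\item[(b)] if the metric is analytic, there is an $\alpha>0$ such that with $N=\lfloor\alpha\Lambda\rfloor$ the error is $O(e^{-\alpha\Lambda})$.
\end{enumerate}
\end{theorem}

The stress tensor follows by inserting (\ref{T}). For $\cD=1$ the formula reads
\begin{equation}\label{phi2}
\langle\phi^2\rangle_{\rm ren}=\frac{r^{2-d}}{2\pi}\sum_{j,n}Y_j^2\Big\{\chi_{nj}-\sum_{k=0}^{3N}[c_k]\Big(-\frac\partial{\partial\mu^2}\Big)^kI_{|n|}(\mu\rho)K_{|n|}(\mu\rho)\Big\}+F_N ,
\end{equation}
evaluated at $z=0$, where $\mu\rho=\sqrt{\lambda_jf}/\kappa r$. On the horizon the braces are understood as a limit, and only $n=0$ contributes. For a round sphere and $d\ge4$ one can choose $\nu$ so that $\lambda=(\ell+\frac{d-3}2)^2$. Then $\zeta$ is a finite combination of Hurwitz zeta functions $\zeta_{\rm H}$.

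A monomial of degree $l$ in $[c_k]$ with $2(k-l)>d-2$ may be dropped from the sum in (\ref{phi2}) and from $F_N$ together, without changing the total. If it does not contain $z$, its two contributions converge and cancel. If it does, it is absent from the sum, and its contribution to $F_N$ is the integral of a total derivative with no boundary terms.

\subsection{Four dimensions}

Let $d=4$, $h=f$, $\Sigma=S^2$ and $\lambda=(\ell+\frac12)^2$, and let subscripts $v$ and $r$ denote derivatives. Then $U=A(m^2+\xi R+f_r/r-1/4r^2)$. Take $N=1$ and drop the monomials just described. With $\tilde V=\lambda W+zA$, the recursion leaves
\[
[c_1]=-U,\qquad[c_2]=-2\tilde V_v-\tfrac23v\tilde V_{vv},\qquad[c_3]=\tfrac13\big(v\tilde V_v^2+2\tilde V\tilde V_v\big).
\]
Equation (\ref{b}) then gives
\[
r^2b_{00}=1,\qquad r^2b_{10}=-\frac UA-\frac{f_{rr}}6,\qquad r^2b_{21}=\frac{f_r}{3r^3}-\frac f{r^4},\qquad r^2b_{32}=\frac f{3r^6}.
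\]
Since $\zeta(s)=\zeta_{\rm H}(2s-1,\frac12)/2\pi$, we obtain
\begin{multline}\label{four}
\langle\phi^2\rangle_{\rm ren}=\sum_{\ell,n}\frac{2\ell+1}{8\pi^2r^2}\Big\{\chi_{n\ell}-B_{0n}+UB_{1n}+\lambda\big(2W_v+\tfrac23vW_{vv}\big)B_{2n}-\tfrac13\lambda^2\big(vW_v^2+2WW_v\big)B_{3n}\Big\}\\
+\frac{f_r}{48\pi^2r}+\frac{c_*}{4\pi^2r^2}-\frac{m^2+(\xi-\frac16)R}{8\pi^2}\big\{\ln(Mr)-\psi(\tfrac12)\big\},
\end{multline}
where $\psi$ is the digamma function and $c_*=\partial_s\zeta_{\rm H}(-1,\frac12)+\psi(\frac12)/24$.

\subsection{The Schwarzschild-Tangherlini horizon}

Let $m=0$, $p=d-3\ge1$, $f=h=1-r^{-p}$ and $\kappa=p/2$. Let $\Sigma$ be the unit sphere, of volume $|\Sigma|$, and write $\lambda=\omega^2$ with $\omega=\ell+p/2$. The $n=0$ solutions are Legendre functions of degree $\ell/p$ and argument $2r^p-1$ \cite{TBodd}. Their behavior at $r=1$ gives
\begin{equation}\label{hor}
\chi_{0\ell}-B_{00}\to\ln\frac\omega p-\psi\Big(\frac12+\frac\omega p\Big)=\int_0^\infty e^{-2\omega u}\Big(\frac p{\sinh pu}-\frac1u\Big)du .
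\end{equation}

For $d=4$ the other terms in the braces of (\ref{four}) add $1/24\omega^2$. Partial summation and the Euler-Maclaurin formula give $\sum_\ell\omega\{\ln\omega-\psi(\omega+\frac12)+1/24\omega^2\}=-c_*$. Hence $\langle\phi^2\rangle_{\rm ren}=1/48\pi^2$, which is Candelas's value \cite{Can}.

Now let $d$ be odd and $N$ large. With $w_\ell$ the multiplicity of the $\ell$th harmonic,
\[
\Theta(u)=\sum_\ell w_\ell\,e^{-2\omega u}=\frac{2\cosh u}{(2\sinh u)^{p+1}},\qquad
\int_0^\infty\Theta\,u^{s-1}du=2^{-s}\Gamma(s)\,|\Sigma|\,\zeta(s/2).
\]
Since $\Theta$ is odd, this Mellin transform has poles only at odd $s$. Thus $\zeta$ is regular at the positive integers and $\zeta(0)=0$.

On the horizon the subtraction terms with $k\ge1$ add up to $\frac12\sum_{i\ge1,\,l}b_{il}(i-1)!\,\omega^{2l-2i}$. Write this as $\int_0^\infty e^{-2\omega u}\Pi(u)\,du$, with $\Pi$ an odd polynomial. The Mellin transform then gives
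\[
F_N=\frac1{4\pi}\Big\{\partial_s\zeta(0)+\sum_{i\ge1,\,l}b_{il}(i-1)!\,\zeta(i-l)\Big\}=\frac1{2\pi|\Sigma|}\FP\!\int_0^\infty\Theta\Big(\frac1u+\Pi\Big)du .
\]
The integrand is even, so this finite part does not depend on $M$. By (\ref{key}) and Watson's lemma, $p/\sinh pu-1/u-\Pi$ vanishes to high order at $u=0$. The sum over $\ell$ in (\ref{phi2}) can therefore be done under the integral. Adding $F_N$ cancels $1/u+\Pi$ and leaves, for every odd $d\ge5$,
\begin{equation}\label{odd}
\langle\phi^2\rangle_{\rm ren}\big|_{r=1}=\frac{p}{2^{p+1}\pi|\Sigma|}\,\FP\!\int_0^\infty\frac{\cosh u\;du}{\sinh(pu)\,\sinh^{p+1}u}.
\end{equation}
The integrand is a rational function of $\sinh^2u$. Partial fractions reduce it to
\[
\FP\!\int_0^\infty\frac{du}{\sinh^{2k}u}=(-1)^k\int_0^1(1-s^2)^{k-1}ds,\qquad
\int_0^\infty\frac{du}{\sinh^2u+\sin^2\vartheta}=\frac{\pi-2\vartheta}{\sin2\vartheta},
\]
where $\vartheta$ runs over the multiples of $\pi/p$ in $(0,\pi/2)$. The first four values are
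\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|l}
d&\langle\phi^2\rangle_{\rm ren}\text{ on the horizon}\\\hline
5&\dfrac1{24\pi^3}\\
7&-\dfrac{11}{60\pi^4}-\dfrac1{16\pi^3}\\
9&\dfrac{149}{56\pi^5}+\dfrac{161}{54\sqrt3\,\pi^4}\approx0.026366\\
11&-\dfrac{1441}{15\pi^6}-\dfrac{3(163+232\sqrt2)}{16\pi^5}\approx-0.4008231
\end{array}
\]
The entries for $d=5$ and $d=7$ agree with the exact results of Refs.~\cite{FMP} and \cite{TBodd}. For $d=9$ and $d=11$, Ref.~\cite{TBodd} gives only numerical values. Its value for $d=11$ agrees with ours to all digits shown. For $d=9$ its arXiv version lists $0.026394$, which differs from ours by one part in a thousand. We have not located the cause of this difference.

\section{Discussion}

Equation (\ref{main}) reduces the renormalization of $\langle\phi^2\rangle$ and $\langle T_{\mu\nu}\rangle$ on the space-times (\ref{metric}) to the recursion (\ref{rec}) and the zeta function of the horizon. The recursion has the same form in every dimension. Even and odd dimensions differ only in where $\zeta$ has poles. The same formula applies on the horizon and outside it, and for analytic metrics the cutoff $\Lambda$ needed for a given accuracy grows only linearly with the number of digits.

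The constants in the error bounds have not been optimized, and the power in part (a) is not claimed to be sharp for $q>0$. At large $N$ the low modes and $F_N$ are separately large, so an implementation would need extended precision; we have not carried one out. Zero temperature, rotation and black hole interiors are not covered. Other Hadamard states on the same exterior can be reached in the usual way, since the difference between two such states needs no renormalization.

\end{document}
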